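\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Uniqueness for a mean-field model of superconducting vortices with exit and nucleation at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Chapman--Rubinstein--Schatzman equation for a non-negative density of vortices in a smooth bounded planar domain. Vortices leave where their velocity points outwards, and they are nucleated, at a rate set by the current, where it points inwards. We prove that bounded weak solutions exist and are unique for all time, and that they depend H\"older continuously on the data. The domain need not be convex, and nothing is assumed about the set where the velocity is tangent to the boundary. As a consequence, the bounded Wasserstein gradient flow of Ambrosio and Serfaty is unique in every smooth domain, also after vortices have reached the boundary. We show that the Lipschitz condition on the nucleation law cannot be weakened to a H\"older condition, and we extend uniqueness to models with pinning.
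\end{abstract}

\noindent\textbf{Keywords---} Vortex density, Mean-field model, Boundary nucleation, Uniqueness, Wasserstein gradient flow

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer unit normal $n$, and fix $T>0$. We study a density $\omega\geq0$ which is transported by its own field $h$ according to
\begin{equation}\label{eq:CRS}
\begin{aligned}
\partial_t\omega+\dv(\omega v)&=0,\qquad v=-\nabla h &&\text{in }(0,T)\times\Omega,\\
-\Delta h+h&=\omega &&\text{in }(0,T)\times\Omega,\\
h&=H &&\text{on }(0,T)\times\Gamma.
\end{aligned}
\end{equation}
Where $v\cdot n>0$, mass is carried out of the domain and no condition is imposed. On the rest of the boundary we prescribe the incoming flux,
\begin{equation}\label{eq:BC}
\omega\,|v\cdot n|=\Nu(t,x,\nabla h)\qquad\text{on }\{v\cdot n\leq0\}.
\end{equation}
Both the flux and the set on which it is prescribed depend on the solution.

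The system \eqref{eq:CRS} is the mean-field model of Chapman, Rubinstein and Schatzman \cite{CRS} for vortices of one sign in a type-II superconductor; see also E \cite{E}. Here $\Omega$ is the cross-section of the sample, $h$ is the magnetic field, $H$ is the applied field and $|\nabla h|$ is the size of the current. Vortices are created at the surface once the current exceeds a threshold $J\geq0$. When $H$ is constant along $\Gamma$, the usual form of this law \cite{Chapman,ES} is
\begin{equation}\label{eq:law}
\Nu(t,x,\nabla h)=\alpha\,(\partial_nh-J)^+,\qquad\alpha\geq0,
\end{equation}
where $a^\pm=\max\{\pm a,0\}$. Other natural choices are $\Nu=0$, for which vortices can only leave, and $\Nu=b(t,x)(\partial_nh)^+$, for which they enter with a given density $b$.

For models of this type on the whole plane, bounded solutions are known to be unique \cite{LZ,SV,Duerinckx}. Much less is known in a bounded sample. Sch\"atzle and Styles \cite{SS} constructed weak solutions in one and two dimensions and proved uniqueness in one dimension. Elliott and Styles \cite{ES} included nucleation and pinning, again in one dimension. Antontsev and Chemetov \cite{AC} proved existence in two dimensions for a version with a flux of vortices through the boundary.

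The work closest to ours is that of Ambrosio and Serfaty \cite{AS} and Mainini \cite{Mainini}. In \cite{AS}, the equation with $H=1$ is obtained as a Wasserstein gradient flow of probability measures on $\Ob$, with the vortices that have left stored on $\Gamma$. Bounded solutions are shown to be unique until mass reaches the boundary. In \cite{Mainini}, uniqueness is obtained for all time when $\Omega$ is convex, under an additional boundary condition. To our knowledge, global uniqueness in two dimensions has remained open for the law \eqref{eq:law} with $\alpha>0$, and in non-convex domains even for $\Nu=0$. We settle both questions for bounded densities.

\subsection{Overview of the main results}

We prove that \eqref{eq:CRS}--\eqref{eq:BC} has exactly one bounded weak solution, for every bounded initial density and a class of Lipschitz laws containing the three examples above (Theorems \ref{thm:exist} and \ref{thm:unique}). The existence proof follows familiar lines; the new part is uniqueness, which comes with a stability estimate. Uniqueness fails for H\"older continuous laws of any exponent below one (Proposition \ref{prop:holder}).

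We then turn to the formulation of \cite{AS}. Its bounded solutions are determined by the initial measure and the rate at which mass returns from the boundary (Theorem \ref{thm:AS}). It follows that the bounded minimizing movements converge to a single limit (Theorem \ref{thm:JKO}). Lastly, we extend uniqueness to velocities that are nonlinear functions of the current (Theorem \ref{thm:pinning}). We do not treat unbounded or sign-changing densities.

\subsection{The role of the inflow boundary}

We explain informally why the usual proofs break down. Let $\omega,\tilde\omega$ be two solutions and put $u=h-\tilde h$. The energy method estimates $\frac12\int_\Omega(|\nabla u|^2+u^2)$. Besides interior terms, the time derivative of this quantity contains
\[
-\frac12\int_\Gamma(v\cdot n)\,|\partial_nu|^2\,dS .
\]
This has the wrong sign where $v\cdot n<0$, and the energy does not control it. It is present even if $\Nu=0$. A comparison of trajectories meets a related obstacle. Of two nearby trajectories that graze $\Gamma$, one may be removed while the other survives and is carried far into the sample. We have no information about the set where this happens.

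Our proof is by duality. We measure $\omega-\tilde\omega$ in the norm
\begin{equation}\label{eq:norm}
\norm{f}_*:=\sup\Bigl\{\int_\Omega f\psi\,dx:\ \psi\in C^1(\Ob),\ \norm{\psi}_{W^{1,1}(\Omega)}\leq1\Bigr\}.
\end{equation}
Test functions are transported backwards along a smooth approximation of $v$, and they are damped strongly outside $\Omega$. Grazing makes their gradients large, but we show that the gradients stay bounded in $L^1$, at a rate linear in the Lipschitz constant of the approximate velocity. The trace inequality in $W^{1,1}$ then controls the boundary terms. Moreover, $\norm{\omega-\tilde\omega}_*$ bounds $\nabla h-\nabla\tilde h$ uniformly up to $\Gamma$, with only a logarithmic loss. This is what allows the incoming flux to depend on the current.

\subsection{Literature on transport through a boundary}

The linear transport equation with a Sobolev velocity that is not tangent to the boundary was studied by Boyer \cite{Boyer}. For the planar Euler equations with bounded vorticity, Weigant and Papin \cite{WP} overcame the boundary term above in a rectangle by a second energy estimate, and Noisette and Sueur \cite{NS} extended this to domains with sources and sinks. There the normal velocity is given and has a fixed sign on each side or boundary component. Neither property holds for \eqref{eq:CRS}.

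Several of our ingredients have classical counterparts. The handling of the logarithmic loss goes back to Yudovich \cite{Yudovich}. Our bound on the test functions is a linear relative of the $BV$ estimate of Bardos, le Roux and N\'ed\'elec \cite{BLN}. Its proof adapts the standard calibration showing that intersection with a convex set does not increase perimeter. The dual of a Sobolev space without boundary conditions, as in \eqref{eq:norm}, is used by Hambly, Meier and S{\o}jmark \cite{HMS} to account for mass at the boundary, in a Hilbert space setting on the half-line.

\section{Well-posedness with exit and nucleation}

We write $\omega_t=\omega(t,\cdot)$, and $\langle\cdot,\cdot\rangle$ denotes the integral of a function against a density or a measure. The data are subject to the following conditions.

\begin{assumption}[Initial density and applied field]\label{ass:data}
The function $\omega_0\in L^\infty(\Omega)$ is non-negative, and $H\in C([0,T];C^3(\Gamma))$.
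\end{assumption}

\begin{assumption}[Nucleation law]\label{ass:law}
The map $\Nu:[0,T]\times\Gamma\times\R^2\to[0,\infty)$ is Borel measurable, and
\begin{enumerate}
\item for every $R>0$, it is bounded on $\{|p|\leq R\}$ and Lipschitz in $p$ there, with a constant $\ell_R$ independent of $(t,x)$;
\item there is $\alpha\geq0$ such that $\Nu(t,x,p)\leq\alpha\,(p\cdot n(x))^+$.
\end{enumerate}
\end{assumption}

Condition (ii) says that vortices enter with density at most $\alpha$. It is needed only for existence.

\begin{defn}[Bounded weak solutions]\label{def:sol}
Let $\omega:[0,T]\to L^\infty(\Omega)$ be weak-$*$ continuous, let $h_t$ solve the elliptic problem in \eqref{eq:CRS}, and let $v=-\nabla h$. We call $\omega$ a \emph{bounded weak solution}, with bound $M$, if $0\leq\omega\leq M$ and there is a measurable $\omega^{\out}:(0,T)\times\Gamma\to[0,M]$ such that
\begin{equation}\label{eq:weak}
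\langle\omega_t,\phi\rangle=\langle\omega_0,\phi\rangle+\int_0^t\langle\omega_s,v_s\cdot\nabla\phi\rangle\,ds
+\int_0^t\!\!\int_\Gamma\bigl(j-\omega^{\out}(v\cdot n)^+\bigr)\phi\,dS\,ds
\end{equation}
for all $t\in[0,T]$ and $\phi\in C^1(\Ob)$, where $j(s,x):=\Nu(s,x,\nabla h_s(x))$.
\end{defn}

We will see in Section \ref{sec:field} that $v$ is continuous on $[0,T]\times\Ob$, so the boundary integral makes sense. For smooth $\omega$, and under Assumption \ref{ass:law}, the identity \eqref{eq:weak} is equivalent to \eqref{eq:CRS}--\eqref{eq:BC}, and $\omega^{\out}$ is the trace of $\omega$ on $\{v\cdot n>0\}$.

\subsection{Existence, uniqueness and stability}

\begin{theorem}[Existence]\label{thm:exist}
Under Assumptions \ref{ass:data} and \ref{ass:law}, there is a bounded weak solution with bound $M_0=\max\{\norm{\omega_0}_\infty,\alpha,\sup H\}$.
\end{theorem}

The next theorem is our main result.

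\begin{theorem}[Uniqueness and stability]\label{thm:unique}
Under Assumptions \ref{ass:data} and \ref{ass:law}(i), there is at most one bounded weak solution.

More generally, let $\omega$ and $\tilde\omega$ be bounded weak solutions, with bound $M$, for two such sets of data $(\omega_0,H,\Nu)$ and $(\tilde\omega_0,\tilde H,\tilde\Nu)$. Let $R$ be a bound for $|\nabla h|$ and $|\nabla\tilde h|$, and set
\[
D:=\norm{\omega_0-\tilde\omega_0}_*+\sup_t\norm{H_t-\tilde H_t}_{C^3(\Gamma)}+\sup_{t,\,x,\,|p|\leq R}|\Nu-\tilde\Nu|(t,x,p).
\]
Then
\begin{equation}\label{eq:stab}
\sup_{t\in[0,T]}\bigl(\norm{\omega_t-\tilde\omega_t}_*+\norm{\nabla h_t-\nabla\tilde h_t}_\infty\bigr)\leq CD^{\vartheta},
\end{equation}
where $C$ and $\vartheta>0$ depend only on $\Omega$, $T$, $M$, $\ell_R$ and the norms of $H$ and $\tilde H$.
\end{theorem}

The regularity asked of $\Nu$ is optimal in the H\"older scale.

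\begin{proposition}[H\"older laws]\label{prop:holder}
Let $\Omega$ be the unit disc, $H=1$, $\omega_0=0$ and $\gamma\in(0,1)$. There are $T>0$ and a bounded continuous law $\Nu\geq0$, which satisfies Assumption \ref{ass:law}(ii) and is uniformly $\gamma$-H\"older in $p$, for which there are two distinct bounded weak solutions.
\end{proposition}

\subsection{The Wasserstein gradient flow}

Now let $H=1$. We write a probability measure on $\Ob$ as $\mu=\omega\,dx+\beta$, with $\beta$ carried by $\Gamma$, whenever its restriction to $\Omega$ has a density. The equation of \cite{AS} for a weakly continuous curve of probability measures is
\begin{equation}\label{eq:AS}
\langle\mu_t,\phi\rangle=\langle\mu_0,\phi\rangle-\int_0^t\langle\omega_s,\nabla h_s\cdot\nabla\phi\rangle\,ds,\qquad t\in[0,T],\ \phi\in C^1(\Ob),
\end{equation}
with $h$ determined by $\omega$ as in \eqref{eq:CRS}. We call a solution \emph{bounded} if $\sup_t\norm{\omega_t}_\infty<\infty$.

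\begin{theorem}[Uniqueness after reaching the boundary]\label{thm:AS}
Let $\mu_0=\omega_0\,dx+\beta_0$ be a probability measure with $\omega_0\in L^\infty(\Omega)$.
\begin{enumerate}
\item For each bounded solution of \eqref{eq:AS} there is $f\in L^\infty((0,T)\times\Gamma)$ with $\beta_t=\beta_0+(\int_0^tf_s\,ds)\,dS$. Two bounded solutions that start from $\mu_0$ and have the same $f^-$ coincide.
\item There is exactly one bounded solution for which $t\mapsto\beta_t$ is non-decreasing.
\item If $\mu_0=dS/|\Gamma|$ and $T$ is small, then \eqref{eq:AS} has more than one bounded solution.
\end{enumerate}
\end{theorem}

By (iii), some selection is necessary. The gradient flow makes the selection in (ii). For $\lambda>0$, the energy in \cite{AS} is
\[
\Phi_\lambda(\mu)=\frac\lambda2\,\mu(\Omega)+\frac12\int_\Omega\bigl(|\nabla h|^2+|h-1|^2\bigr)\,dx ,
\]
with the value $+\infty$ if $\mu|_\Omega\notin H^{-1}(\Omega)$. A \emph{minimizing movement} with step $\tau$ is a sequence of probability measures $\mu^k$ on $\Ob$ such that $\mu^0=\mu_0$ and
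\begin{equation}\label{eq:JKO}
\mu^{k+1}\quad\text{minimizes}\quad\mu\mapsto\Phi_\lambda(\mu)+\frac1{2\tau}W_2^2(\mu^k,\mu).
\end{equation}
We set $\mu^\tau_t=\mu^{\lceil t/\tau\rceil}$. For bounded $\omega_0$, minimizing movements whose densities in $\Omega$ are bounded uniformly in $k$ and $\tau$ are constructed in \cite{AS}.

\begin{theorem}[Convergence of minimizing movements]\label{thm:JKO}
Let $\lambda>0$, and let $(\mu^\tau)_{\tau>0}$ be minimizing movements from $\mu_0$ with uniformly bounded densities in $\Omega$. As $\tau\to0$, we have $W_2(\mu^\tau_t,\mu_t)\to0$ for every $t\in[0,T]$, where $\mu$ is the solution in Theorem \ref{thm:AS}(ii). In particular, the limit depends neither on $\lambda$ nor on the choice of minimizers.
\end{theorem}

\section{Estimates for the magnetic field}\label{sec:field}

In this section we fix some notation near the boundary and collect the elliptic estimates that we need. All constants here depend only on $\Omega$.

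Let $\sd$ be the signed distance to $\Gamma$, negative in $\Omega$. Choose $r>0$ such that $\{|\sd|<3r\}$ is a tubular neighbourhood of $\Gamma$, on which $\sd$ is smooth. Let $\chi\in C_c^\infty((-2r,2r);[0,1])$ be even, equal to $1$ on $[-r,r]$ and non-decreasing on $(-\infty,0]$. Then
\begin{equation}\label{eq:xi}
\xi:=\chi(\sd)\nabla\sd\in C_c^\infty(\R^2;\R^2),\qquad|\xi|\leq1,\qquad|\xi|=1\ \text{ on }\{|\sd|\leq r\}.
\end{equation}
We extend a function $\psi$ on $\Ob$ by setting $\mathcal E\psi(x)=\chi(\sd(x))\,\psi(x-2\sd(x)\nabla\sd(x))$ for $0<\sd(x)<2r$, and $\mathcal E\psi=0$ further out. The operator $\mathcal E$ preserves positivity, and it is bounded for the uniform, Lipschitz and $W^{1,1}$ norms. We also use the trace inequality
\begin{equation}\label{eq:trace}
\norm{\psi}_{L^1(\Gamma)}\leq C\norm{\psi}_{W^{1,1}(\Omega)} .
\end{equation}

Let $G$ be the Dirichlet Green function of $-\Delta+1$ in $\Omega$, and let $K=\nabla_xG$. The function $G$ is smooth on $\Ob\times\Ob$ away from the diagonal, and the classical pointwise bounds \cite{Krasovskii} give
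\begin{equation}\label{eq:green}
|K(x,y)|\leq\frac{C}{|x-y|},\qquad|\nabla_xK(x,y)|+|\nabla_yK(x,y)|\leq\frac{C}{|x-y|^2}.
\end{equation}
With $Kf(x)=\int_\Omega K(x,y)f(y)\,dy$, we have
\begin{equation}\label{eq:field}
\nabla h_t=\nabla h^H_t+K\omega_t ,
\end{equation}
where $h^H$ is the field for $\omega=0$. By the Schauder estimates, $H_t\mapsto h^H_t$ is a bounded linear map from $C^3(\Gamma)$ to $C^2(\Ob)$.

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For $\varepsilon\in(0,1/3]$, put
\[
K_\varepsilon(x,y):=\zeta(|x-y|/\varepsilon)\,K(x,y),\qquad L:=\log(1/\varepsilon)\geq1 .
\]

\begin{lemma}[Truncated kernel]\label{lem:kernel}
For $f\in L^\infty(\Omega)$ the following hold on $\Ob$.
\begin{enumerate}
\item $\norm{K_\varepsilon f}_\infty\leq C\norm{f}_\infty$ and $\norm{Kf-K_\varepsilon f}_\infty\leq C\varepsilon\norm{f}_\infty$.
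\item $K_\varepsilon f$ is Lipschitz with constant at most $CL\norm{f}_\infty$.
\item $\norm{K_\varepsilon f}_\infty\leq CL\norm{f}_*$.
\item If $f_m\to f$ weak-$*$ in $L^\infty(\Omega)$, then $K_\varepsilon f_m\to K_\varepsilon f$ and $Kf_m\to Kf$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by integrating the first bound in \eqref{eq:green}. The same bounds give
\[
|\nabla_xK_\varepsilon(x,y)|+|\nabla_yK_\varepsilon(x,y)|\leq C|x-y|^{-2}\,\mathbf 1_{\{|x-y|\geq\varepsilon\}},
\]
and the integral of the right-hand side over $y\in\Omega$ is at most $CL$. Hence $|\nabla K_\varepsilon f|\leq CL\norm f_\infty$. This proves (ii), since the path distance in $\Ob$ is comparable to the Euclidean distance. We also get $\norm{K_\varepsilon(x,\cdot)}_{W^{1,1}(\Omega)}\leq CL$ for every $x\in\Ob$, which proves (iii). In (iv), the functions $K_\varepsilon f_m$ converge pointwise and are uniformly Lipschitz, so they converge uniformly. The claim for $K$ then follows from (i).
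\end{proof}

In particular, if $0\leq\omega\leq M$, then $|\nabla h|$ is bounded in terms of $\Omega$, $M$ and $H$. If $\omega$ is also weak-$*$ continuous in time, then $\nabla h$ is continuous on $[0,T]\times\Ob$.

\section{Existence of bounded solutions}

We use a vanishing viscosity approximation, as do \cite{SS,Boyer}. The proof is included because we need it for the class of laws in Assumption \ref{ass:law}. Write $H^1=H^1(\Omega)$ and $\mathcal W=L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$.

\begin{proposition}[Viscous problem]\label{prop:visc}
For each $\nu\in(0,1]$ there is $\omega\in\mathcal W$, with initial value $\omega_0$, such that
\begin{equation}\label{eq:visc}
\langle\partial_t\omega,\phi\rangle+\int_\Omega(\nu\nabla\omega-\omega v)\cdot\nabla\phi\,dx+\int_\Gamma\bigl(\omega(v\cdot n)^+-j\bigr)\phi\,dS=0
\end{equation}
for almost every $t$ and all $\phi\in H^1$, with $v$ and $j$ determined by $\omega$ as in Definition \ref{def:sol}. Moreover, $0\leq\omega\leq M_0$ and $\nu\int_0^T\norm{\nabla\omega_t}_2^2\,dt\leq C$, with $C$ independent of $\nu$.
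\end{proposition}

\begin{proof}
Let $\Pi(a)=\min\{a^+,M_0\}$. Given $u\in L^2((0,T)\times\Omega)$, define $h$, $v$ and $j$ from the density $\Pi(u)$. They are bounded independently of $u$. With these coefficients \eqref{eq:visc} is a linear parabolic problem. By Lions' theorem it has a unique solution $\mathcal Su\in\mathcal W$, with norm bounded independently of $u$. By the Aubin--Lions lemma, the range of $\mathcal S$ is relatively compact in $L^2((0,T)\times\Omega)$.

Suppose $u_m\to u$ in $L^2$. Along a subsequence, Lemma \ref{lem:kernel}(iv) shows that the coefficients converge uniformly in $x$ for almost every $t$. Every weak limit point of $\mathcal Su_m$ therefore solves the linear problem for $u$, and so equals $\mathcal Su$. Thus $\mathcal S$ is continuous, and Schauder's theorem gives a fixed point $\omega$.

We have $\dv v=\Pi(\omega)-h$, and $h\leq M_0$ by the maximum principle. Integrating by parts in \eqref{eq:visc} gives
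\begin{multline*}
\langle\partial_t\omega,\phi\rangle+\nu\int_\Omega\nabla\omega\cdot\nabla\phi\,dx+\int_\Omega\bigl(v\cdot\nabla\omega+\omega(\Pi(\omega)-h)\bigr)\phi\,dx\\
+\int_\Gamma\bigl(\omega(v\cdot n)^--j\bigr)\phi\,dS=0 .
\end{multline*}
Take $\phi=(\omega-M_0)^+$ or $\phi=-\omega^-$. In both cases the boundary integrand is non-negative, because $0\leq j\leq M_0(v\cdot n)^-$. The term $\omega(\Pi(\omega)-h)\phi$ is non-negative in the first case and at least $-C\phi^2$ in the second. Young's inequality then gives $\frac{d}{dt}\norm\phi_2^2\leq C_\nu\norm\phi_2^2$, so $\phi=0$. Hence $0\leq\omega\leq M_0$ and $\Pi(\omega)=\omega$.

Finally, take $\phi=\omega$ in \eqref{eq:visc}. The boundary term is bounded independently of $\nu$, and so is
\[
2\int_\Omega\omega\,v\cdot\nabla\omega\,dx=\int_\Gamma\omega^2\,v\cdot n\,dS-\int_\Omega\omega^2(\omega-h)\,dx .
\]
This gives the gradient bound.
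\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Denote the solutions just constructed by $\omega^\nu$. For $\phi\in C^1(\Ob)$, Proposition \ref{prop:visc} gives $|\langle\omega^\nu_t-\omega^\nu_s,\phi\rangle|\leq C\norm\phi_{C^1}|t-s|^{1/2}$. Along a sequence $\nu\to0$, we therefore have $\omega^\nu_t\to\omega_t$ weak-$*$ for every $t$, with $\omega$ weak-$*$ continuous. We may also assume that the traces of $\omega^\nu$ converge weak-$*$ in $L^\infty((0,T)\times\Gamma)$ to some $\omega^{\out}$ with values in $[0,M_0]$. By Lemma \ref{lem:kernel}(iv), $v^\nu_t\to v_t$ and $j^\nu_t\to j_t$ uniformly in $x$ for every $t$, and these functions are uniformly bounded. Since $\nu\nabla\omega^\nu\to0$ in $L^2$, the time integral of \eqref{eq:visc} converges to \eqref{eq:weak}.
\end{proof}

\section{Uniqueness of bounded solutions}\label{sec:unique}

We first construct the test functions, then use them to compare two solutions, and finally close the estimate with Lemma \ref{lem:kernel}.

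We need \eqref{eq:weak} for time-dependent test functions. For $t_0\leq t$ and $\phi\in C^1([t_0,t]\times\Ob)$ it reads
\begin{multline}\label{eq:weakt}
\langle\omega_t,\phi_t\rangle=\langle\omega_{t_0},\phi_{t_0}\rangle+\int_{t_0}^t\langle\omega_s,\partial_s\phi_s+v_s\cdot\nabla\phi_s\rangle\,ds\\
+\int_{t_0}^t\!\int_\Gamma\bigl(j-\omega^{\out}(v\cdot n)^+\bigr)\phi\,dS\,ds .
\end{multline}
To see this, apply \eqref{eq:weak} on each interval of a partition of $[t_0,t]$, with $\phi$ frozen at the left endpoint. Then sum and let the mesh tend to zero, using the weak-$*$ continuity of $\omega$.

\subsection{Damped test functions and the boundary terms}

Call $w:[0,T]\times\R^2\to\R^2$ a \emph{reference field of size} $\Lambda$ if $w$ and all its spatial derivatives are bounded and jointly continuous, and $|w|+|\nabla w|\leq\Lambda$. We impose no condition on $\dv w$ or on $w\cdot n$. Let $X_{s,\sigma}(x)$ be the position at time $\sigma$ of the trajectory of $w$ that is at $x$ at time $s$.

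Fix a smooth non-decreasing function $\theta$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and is constant on $[r,\infty)$. Then $V:=\theta(\sd)$ is smooth on $\R^2$, it vanishes exactly on $\Ob$, and by \eqref{eq:xi}
\begin{equation}\label{eq:V}
\nabla V=\theta'(\sd)\,\xi,\qquad\text{with }|\xi|=1\text{ wherever }\theta'(\sd)>0 .
\end{equation}
Given $t\in(0,T]$, a non-negative $\Psi\in C_c^\infty(\R^2)$ and $k>0$, we define
\begin{equation}\label{eq:phi}
\phi^k_s(x):=\Psi(X_{s,t}(x))\exp\Bigl(-k\int_s^tV(X_{s,\sigma}(x))\,d\sigma\Bigr),\qquad0\leq s\leq t .
\end{equation}
The essential point of the next lemma is that its bound does not depend on $k$.

\begin{lemma}[Damped test functions]\label{lem:dual}
Let $w$ be a reference field of size $\Lambda$. Then $0\leq\phi^k\leq\norm\Psi_\infty$, and:
\begin{enumerate}
\item $\phi^k_t=\Psi$ and $\partial_s\phi^k+w\cdot\nabla\phi^k=0$ on $[0,t]\times\Ob$;
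\item if $s<t$, $x\in\Gamma$ and $w_s(x)\cdot n(x)>0$, then $\phi^k_s(x)\to0$ as $k\to\infty$;
\item there is $C$, depending only on $\Omega$, such that
\[
\norm{\phi^k_s}_{W^{1,1}(\R^2)}\leq Ce^{C\Lambda(t-s)}\norm\Psi_{W^{1,1}(\R^2)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\phi^k$, $g=\nabla\phi$ and $\mathcal D=\partial_s+w\cdot\nabla$. Both $\phi$ and $g$ are $C^1$ on $[0,t]\times\R^2$ and have compact support. From \eqref{eq:phi} and \eqref{eq:V} we get
\begin{equation}\label{eq:dual}
\mathcal D\phi=kV\phi,\qquad\mathcal Dg=kVg+k\phi\,\theta'(\sd)\,\xi-Ag,
\end{equation}
where $A_{il}=\partial_iw_l$. This gives (i). In the situation of (ii), the function $\sigma\mapsto\sd(X_{s,\sigma}(x))$ vanishes at $\sigma=s$ and has a positive derivative there. The integral in \eqref{eq:phi} is therefore positive, which gives (ii).

For (iii), consider the Lipschitz function
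\[
Q:=|g|+\xi\cdot g,\qquad0\leq Q\leq2|g| .
\]
On the open set $\{g\neq0\}$, put $\hat g=g/|g|$. By \eqref{eq:dual},
\[
\mathcal DQ=kVQ+k\phi\,\theta'(\sd)\bigl(\hat g\cdot\xi+|\xi|^2\bigr)-(\hat g+\xi)\cdot Ag+g\cdot(w\cdot\nabla)\xi .
\]
The first term is non-negative. So is the second, since $\phi\geq0$ and $|\xi|=1$ wherever $\theta'(\sd)>0$. Hence $\mathcal DQ\geq-C\Lambda|g|$ on $\{g\neq0\}$. On $\{g=0\}$ we have $Q=0$, so $\mathcal DQ=0$ almost everywhere on that set. With integrals over $\R^2$, it follows for almost every $s$ that
\begin{align*}
\frac d{ds}\int Q&=\int(\mathcal DQ+Q\dv w)\geq-C\Lambda\int|g|,\\
\frac d{ds}\int\phi&=\int(kV\phi+\phi\dv w)\geq-C\Lambda\int\phi .
\end{align*}
Let $c=1+\norm{\dv\xi}_\infty$ and $P(s)=\int(Q_s+c\phi_s)$. An integration by parts gives
\[
P(s)=\int|\nabla\phi_s|+\int(c-\dv\xi)\phi_s ,
\]
so that $\norm{\phi_s}_{W^{1,1}}\leq P(s)\leq2c\norm{\phi_s}_{W^{1,1}}$. The two differential inequalities now give $P'\geq-C\Lambda P$. Thus $P(s)\leq e^{C\Lambda(t-s)}P(t)$, which is (iii).
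\end{proof}

The next estimate is linear. It does not use the way in which the velocity and the influx depend on the density.

\begin{proposition}[Comparison through a reference field]\label{prop:linear}
Let $\omega$ and $\tilde\omega$ satisfy \eqref{eq:weakt} with continuous velocities $v,\tilde v$ and bounded influxes $j,\tilde j$. Suppose that $\omega$, $\tilde\omega$, $\omega^{\out}$ and $\tilde\omega^{\out}$ take values in $[0,M]$. Let $w$ be a reference field of size $\Lambda$, and set
\[
\eta(s):=M\norm{v_s-w_s}_{C(\Ob)}+M\norm{\tilde v_s-w_s}_{C(\Ob)}+\norm{j_s-\tilde j_s}_{L^\infty(\Gamma)} .
\]
Then, for $0\leq t_0\leq t\leq T$ and with $C$ depending only on $\Omega$,
\begin{equation}\label{eq:linear}
\norm{\omega_t-\tilde\omega_t}_*\leq Ce^{C\Lambda(t-t_0)}\norm{\omega_{t_0}-\tilde\omega_{t_0}}_*+C\int_{t_0}^te^{C\Lambda(t-s)}\eta(s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
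Let $z=\omega-\tilde\omega$, and let $\Psi\in C_c^\infty(\R^2)$ be non-negative. We use $\phi^k$ in \eqref{eq:weakt} for both solutions and subtract. By Lemma \ref{lem:dual}(i),
\begin{align*}
\langle z_t,\Psi\rangle={}&\langle z_{t_0},\phi^k_{t_0}\rangle+\int_{t_0}^t\!\int_\Omega\bigl(\omega(v-w)-\tilde\omega(\tilde v-w)\bigr)\cdot\nabla\phi^k\,dx\,ds\\
&+\int_{t_0}^t\!\int_\Gamma\bigl(j-\tilde j-\omega^{\out}(v\cdot n)^++\tilde\omega^{\out}(\tilde v\cdot n)^+\bigr)\phi^k\,dS\,ds .
\end{align*}
We have $(v\cdot n)^+\leq(w\cdot n)^++|v-w|$, and likewise for $\tilde v$. So the bracket in the last line is at most $\eta(s)+2M(w\cdot n)^+$ in absolute value. The trace inequality \eqref{eq:trace} then gives
\begin{multline*}
|\langle z_t,\Psi\rangle|\leq\norm{z_{t_0}}_*\norm{\phi^k_{t_0}}_{W^{1,1}(\Omega)}+C\int_{t_0}^t\eta(s)\norm{\phi^k_s}_{W^{1,1}(\Omega)}\,ds\\
+2M\int_{t_0}^t\!\int_\Gamma(w\cdot n)^+\phi^k\,dS\,ds .
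\end{multline*}
As $k\to\infty$, the last term tends to zero by Lemma \ref{lem:dual}(ii) and dominated convergence. By Lemma \ref{lem:dual}(iii), $|\langle z_t,\Psi\rangle|$ is therefore at most $\norm\Psi_{W^{1,1}(\R^2)}$ times the right-hand side of \eqref{eq:linear}.

Now let $\psi\in C^1(\Ob)$. The mollifications of $\mathcal E(\psi^+)$ and $\mathcal E(\psi^-)$ are non-negative elements of $C_c^\infty(\R^2)$, with $W^{1,1}$ norms at most $C\norm\psi_{W^{1,1}(\Omega)}$. They converge uniformly on $\Ob$ to $\psi^+$ and $\psi^-$. Applying the previous bound to them proves \eqref{eq:linear}.
\end{proof}

\subsection{Proof of uniqueness and stability}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
It is enough to prove \eqref{eq:stab}, since uniqueness is the case $D=0$. Constants may now depend on the quantities listed in the theorem, but not on $\varepsilon$. The left-hand side of \eqref{eq:stab} is bounded by such a constant, so we may assume $D\leq1$. Put
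\[
b(t):=\norm{\omega_t-\tilde\omega_t}_*+D .
\]
This function is bounded and lower semicontinuous, and $b(0)\leq2D$.

Fix $\varepsilon\in(0,1/3]$, let $L=\log(1/\varepsilon)$, and define
\begin{equation}\label{eq:veps}
v^\varepsilon_t:=-(\nabla h^H_t+K_\varepsilon\omega_t).
\end{equation}
By Lemma \ref{lem:kernel}, $v^\varepsilon$ is jointly continuous and bounded by $C$, its Lipschitz constant in $x$ is at most $CL$, and $|v-v^\varepsilon|\leq C\varepsilon$. Let $w_t$ be the spatial mollification of $\mathcal Ev^\varepsilon_t$ at scale $\varepsilon/L$. Then $w$ is a reference field of size $CL$, and
\[
\norm{v_s-w_s}_{C(\Ob)}\leq C\varepsilon .
\]
Next, \eqref{eq:field} and Lemma \ref{lem:kernel}(i),(iii) give
\begin{equation}\label{eq:dv}
\norm{\nabla h_s-\nabla\tilde h_s}_\infty\leq CD+CL\norm{\omega_s-\tilde\omega_s}_*+C\varepsilon\leq C\bigl(Lb(s)+\varepsilon\bigr).
\end{equation}
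This holds up to the boundary, where Assumption \ref{ass:law}(i) yields
\[
\norm{j_s-\tilde j_s}_{L^\infty(\Gamma)}\leq\ell_R\norm{\nabla h_s-\nabla\tilde h_s}_\infty+D .
\]
Altogether, $\eta(s)\leq C(Lb(s)+\varepsilon)$. Proposition \ref{prop:linear} now provides $C_1\geq1$ such that
\[
b(t)\leq C_1e^{C_1L(t-t_0)}b(t_0)+C_1\int_{t_0}^te^{C_1L(t-s)}\bigl(Lb(s)+\varepsilon\bigr)\,ds .
\]
Applying Gronwall's lemma to $e^{-C_1L(t-t_0)}b(t)$, we obtain
\[
b(t)\leq C_1\bigl(b(t_0)+T\varepsilon\bigr)e^{2C_1L(t-t_0)}=C_1\bigl(b(t_0)+T\varepsilon\bigr)\,\varepsilon^{-2C_1(t-t_0)} .
\]
For $t-t_0\leq1/(4C_1)$, the last factor is at most $\varepsilon^{-1/2}$. If $b(t_0)>0$ we take $\varepsilon=\min\{b(t_0),1/3\}$, and otherwise we let $\varepsilon\to0$. As $b$ is bounded, in both cases
\[
b(t)\leq C\,b(t_0)^{1/2}\qquad\text{whenever }0\leq t-t_0\leq\frac1{4C_1} .
\]
After $m=\lceil4C_1T\rceil$ steps we reach $\sup_tb(t)\leq CD^{2^{-m}}$. The same choice of $\varepsilon$ in \eqref{eq:dv}, with $b(s)$ in place of $b(t_0)$, gives $\norm{\nabla h_s-\nabla\tilde h_s}_\infty\leq Cb(s)^{1/2}$. This proves \eqref{eq:stab} with $\vartheta=2^{-m-1}$.
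\end{proof}

\subsection{Failure of uniqueness for H\"older laws}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Let $h^1$ be the field for $H=1$ and $\omega=0$. It is radial and strictly positive on $\Ob$, and $q_0:=\partial_nh^1>0$ by Hopf's lemma. Choose $a>0$ with $a/(a+1)=\gamma$. The law
\[
\Nu_0(t,x,p):=\min\{t^a,(p\cdot n(x))^+\}
\]
satisfies Assumption \ref{ass:law}, so it has a unique bounded weak solution $\omega$. By uniqueness $\omega$ is radial. Hence $q(t):=\partial_nh_t$ is constant on $\Gamma$. It is continuous in $t$, with $q(0)=q_0$.

Take $T$ so small that $q(t)>T^a$ on $[0,T]$. Then there is no outflow and $j=t^a$, so $\int_\Omega\omega_t\,dx=2\pi t^{a+1}/(a+1)$. Green's identity for $h_t-h^1$ and $h^1$ gives
\[
q_0-q(t)=\frac1{2\pi}\int_\Omega h^1\omega_t\,dx\geq c\,t^{a+1}
\]
for some $c>0$. Now define
\[
\Nu(t,x,p):=\min\bigl\{\Nu_0(t,x,p),\ c^{-\gamma}|p\cdot n(x)-q_0|^\gamma\bigr\}.
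\]
This law has the stated properties. Along $\omega$, the second entry of the minimum is at least $t^a$, so $\omega$ is also a solution for $\Nu$. Since $\Nu(t,x,\nabla h^1(x))=0$, the zero density is another one.
\end{proof}

\section{Identification of the gradient flow}

Throughout this section $H=1$. We first recover the boundary flux from \eqref{eq:AS}, which reduces Theorem \ref{thm:AS} to the results above. We then show that minimizing movements never take mass from the boundary.

\subsection{The flux into the boundary measure}

\begin{proof}[Proof of Theorem \ref{thm:AS}]
(i) Let $\mu$ be a solution with $\omega\leq M$. Then $\omega$ is weak-$*$ continuous, so $v=-\nabla h$ is continuous. For $m\geq1$ let $\chi_m=\chi(m\sd)$. In $\Omega$ we have $\nabla\chi_m=a_m\nabla\sd$ with $a_m=m\chi'(m\sd)\geq0$. By the coarea formula, $a_m\,dx\to dS$ weakly on $\Ob$. Testing \eqref{eq:AS} with $\phi\chi_m$ gives
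\[
\langle\beta_t-\beta_0,\phi\rangle=\lim_{m\to\infty}\int_0^t\!\!\int_\Omega\phi\,\omega\,a_m\,v\cdot\nabla\sd\,dx\,ds .
\]
Moreover,
\[
-Ma_m(v\cdot\nabla\sd)^-\leq\omega\,a_m\,v\cdot\nabla\sd\leq Ma_m(v\cdot\nabla\sd)^+ .
\]
The middle function is thus bounded in $L^\infty(0,T;L^1(\Omega))$. Along a subsequence it converges weakly, as a measure on $[0,T]\times\Ob$. Passing to the limit in the two inequalities shows that the limit is $f\,dS\,ds$, with
\[
-M(v\cdot n)^-\leq f\leq M(v\cdot n)^+ .
\]
This proves the formula for $\beta_t$. Subtracting it from \eqref{eq:AS}, we find that $\omega$ satisfies \eqref{eq:weak} with $j=f^-$ and $\omega^{\out}=f^+/(v\cdot n)^+$, where $0/0=0$. So $\omega$ is a bounded weak solution for the law $\Nu(t,x,p)=f^-(t,x)$. For a bounded Borel version of $f$, this law satisfies Assumption \ref{ass:law}(i). By Theorem \ref{thm:unique}, $\omega$ is determined by $\omega_0$ and $f^-$. Then \eqref{eq:AS} determines $\mu$.

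(ii) The measures $\beta_t$ are non-decreasing if and only if $f^-=0$ almost everywhere, so uniqueness follows from (i). For existence, take $\omega$ from Theorem \ref{thm:exist} with $\Nu=0$, and define $\beta_t$ by $f=\omega^{\out}(v\cdot n)^+$.

(iii) The constant curve $\mu_t=\mu_0$ is a solution. For a second one, take $\omega$ from Theorem \ref{thm:exist} with $\omega_0=0$ and $\Nu=(p\cdot n)^+$, and define $\beta_t$ by $f=\omega^{\out}(v\cdot n)^+-j$. Since $f$ is bounded, $\beta_t\geq0$ for small $t$, and we obtain a solution of \eqref{eq:AS}. If $\omega$ vanished identically, Hopf's lemma would give $v\cdot n<0$ and $j>0$ on all of $\Gamma$. This contradicts \eqref{eq:weak} with $\phi=1$.
\end{proof}

\subsection{Convergence of the minimizing movements}

Apart from the treatment of the boundary, the passage to the limit is the usual one from \cite{JKO,AS}.

\begin{proof}[Proof of Theorem \ref{thm:JKO}]
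Write $\mu^k=\omega^k\,dx+\beta^k$, and let $h^k$ be the corresponding field. By assumption $\omega^k\leq M$, and hence $|\nabla h^k|\leq R$, uniformly in $k$ and $\tau$. We take $\tau<\lambda/R^2$. With $W_k=W_2(\mu^k,\mu^{k+1})$, minimality gives
\begin{equation}\label{eq:sumW}
\sum_kW_k^2\leq2\tau\,\Phi_\lambda(\mu_0).
\end{equation}
Let $\pi(dy,dx)$ be an optimal plan from $\mu^k$ to $\mu^{k+1}$. If the density $\omega^{k+1}$ is changed by a bounded function $u$, then $\Phi_\lambda$ changes by
\begin{equation}\label{eq:expand}
\int_\Omega\Bigl(\frac\lambda2+h^{k+1}-1\Bigr)u\,dx+\frac12\norm u_{H^{-1}(\Omega)}^2 .
\end{equation}

\emph{Mass on the boundary stays in place.} Let $B=\{(y,x):y\in\Gamma,\ x\neq y\}$. For $s\in(0,1)$, modify $\pi$ by leaving a fraction $s$ of the mass of $\pi|_B$ at its starting point $y$. The second marginal of the new plan is a competitor in \eqref{eq:JKO}, and its density differs from $\omega^{k+1}$ by at most $sM$. By \eqref{eq:expand}, the functional changes by at most
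\[
-s\int_B\Bigl[\mathbf 1_\Omega(x)\Bigl(\frac\lambda2+h^{k+1}(x)-1\Bigr)+\frac{|x-y|^2}{2\tau}\Bigr]d\pi+O(s^2).
\]
For $y\in\Gamma$ we have $|h^{k+1}(x)-1|\leq R\operatorname{dist}(x,\Gamma)\leq R|x-y|$. The integrand is therefore at least $(\lambda-R^2\tau)/2>0$ for $x\in\Omega$, and it is positive for $x\in\Gamma$. Minimality forces $\pi(B)=0$. Consequently,
\begin{equation}\label{eq:mono}
\beta^{k+1}\geq\beta^k,\qquad m_k:=\pi(\Omega\times\Gamma)=\beta^{k+1}(\Gamma)-\beta^k(\Gamma),\qquad\sum_km_k\leq1 .
\end{equation}

\emph{The discrete equation.} Let $Z\in C_c^\infty(\Omega;\R^2)$, and push $\mu^{k+1}$ forward by $x\mapsto x+sZ(x)$. Since $\omega^{k+1}$ is bounded, the density changes by $O(|s|)$ in $H^{-1}(\Omega)$. Using \eqref{eq:expand} and both signs of $s$, we obtain
\[
\int Z(x)\cdot(x-y)\,d\pi=-\tau\langle\omega^{k+1},\nabla h^{k+1}\cdot Z\rangle .
\]
By dominated convergence this extends to $Z=\mathbf 1_\Omega\nabla\phi$ for $\phi\in C_c^\infty(\R^2)$. We expand $\phi(x)-\phi(y)$ around $x$. The set $\Gamma\times\Gamma$ contributes nothing because $\pi(B)=0$, and on $\Omega\times\Gamma$ we use the Cauchy--Schwarz inequality. This gives
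\[
\langle\mu^{k+1}-\mu^k,\phi\rangle=-\tau\langle\omega^{k+1},\nabla h^{k+1}\cdot\nabla\phi\rangle+O\bigl(m_k^{1/2}W_k+W_k^2\bigr).
\]
Summing over $k$, and using \eqref{eq:sumW} and \eqref{eq:mono}, we arrive at
\begin{equation}\label{eq:discrete}
\langle\mu^\tau_t-\mu_0,\phi\rangle=-\int_0^t\langle\omega^\tau_s,\nabla h^\tau_s\cdot\nabla\phi\rangle\,ds+O(\tau^{1/2}).
\end{equation}

\emph{The limit.} By \eqref{eq:sumW}, $W_2(\mu^\tau_s,\mu^\tau_t)\leq C(|t-s|+\tau)^{1/2}$. The space of probability measures on $\Ob$ is compact. Hence every sequence $\tau\to0$ has a subsequence along which $\mu^\tau_t\to\mu_t$ for all $t$, with $\mu$ continuous. The bound on the densities implies that $\omega^\tau_t\to\omega_t$ weak-$*$, where $\omega_t$ is the density of $\mu_t$ in $\Omega$. It follows that $\beta^\tau_t\to\beta_t$ weakly, and Lemma \ref{lem:kernel}(iv) gives $\nabla h^\tau_t\to\nabla h_t$ uniformly.

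Thus \eqref{eq:discrete} yields \eqref{eq:AS} for smooth $\phi$, and by density for all $\phi\in C^1(\Ob)$. By \eqref{eq:mono}, $\beta_t$ is non-decreasing. Theorem \ref{thm:AS}(ii) identifies the limit, so the whole family converges.
\end{proof}

\begin{remark}
The condition $\lambda>0$ is what prevents mass from returning to the interior. We make no claim about minimizing movements for $\lambda=0$.
\end{remark}

\section{Extension to nonlinear velocity laws}

In a sample with impurities, vortices move only when the current exceeds a pinning threshold $J_p$ \cite{Chapman,ES}. A standard model for this is
\[
v=-\bigl(|\nabla h|-J_p\bigr)^+\frac{\nabla h}{|\nabla h|} .
\]
One may also add a Hall term proportional to $\nabla^\perp h$, or a given Lipschitz force. All of these have the form $v=F(t,x,\nabla h)$. For such a velocity, $\dv v$ need not be bounded even if $\omega$ is. This causes no difficulty, since Section \ref{sec:unique} does not use a bound on $\dv v$.

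\begin{theorem}[Nonlinear velocity laws]\label{thm:pinning}
Let $F:[0,T]\times\Ob\times\R^2\to\R^2$ be continuous, and Lipschitz in $(x,p)$ on bounded sets, uniformly in $t$. Replace $v=-\nabla h$ by $v=F(t,x,\nabla h)$ in Definition \ref{def:sol}. Then Theorem \ref{thm:unique} remains true, with constants that also depend on $F$.
\end{theorem}

\begin{proof}
In place of \eqref{eq:veps}, take
\[
v^\varepsilon_t(x)=F\bigl(t,x,\nabla h^H_t(x)+K_\varepsilon\omega_t(x)\bigr).
\]
By Lemma \ref{lem:kernel}(i), the last argument stays in a bounded set independent of $\varepsilon$. So $v^\varepsilon$ is again jointly continuous and bounded by $C$, has Lipschitz constant at most $CL$, and satisfies $|v-v^\varepsilon|\leq C\varepsilon$. We also have $|v-\tilde v|\leq C|\nabla h-\nabla\tilde h|$. Together with \eqref{eq:dv}, this gives $\eta(s)\leq C(Lb(s)+\varepsilon)$, and the rest of the proof is unchanged.
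\end{proof}

The bound in Theorem \ref{thm:exist} does use the identity $\dv v=\omega-h$. We do not claim that bounded solutions exist for every $F$.

\end{document}
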